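# A Ritt series for ultraholomorphic extensions of Beurling type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenning, Rainer and Schindl proved a Borel–Ritt theorem for Beurling classes defined by two weight functions, by reducing it to the Roumieu case. We give a short direct proof of their full theorem. The extension is the Taylor series with each term multiplied by a dilated incomplete gamma function, and the weights enter only through the dilations. The proof uses Euler's integral, Cauchy's inequality and a diagonal choice.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. Let $\mathcal W$ be the set of continuous nondecreasing functions $w:[0,\infty)\to[0,\infty)$ that vanish on $[0,1]$, for which $x\mapsto w(e^x)$ is convex, and which satisfy
$$w(2t)=O(w(t)),\qquad \log t=o(w(t))\qquad(t\to\infty).$$

For any continuous $w\ge0$ that vanishes on $[0,1]$ and satisfies $\log t=o(w(t))$, put
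$$M_p(w)=\max_{t\ge1}t^pe^{-w(t)}=\sup_{t>0}t^pe^{-w(t)},\qquad \widehat w(t)=\sup_{q\in\mathbb N}\log\frac{t^q}{q!\,M_q(w)} .$$
Then $M_p(w)\ge M_0(w)=1$, and $\widehat w$ is a function of the same kind as $w$. Clearly
$$v\le w+C\quad\Longrightarrow\quad M_p(w)\le e^CM_p(v). \tag{1}$$

Let $S_\gamma=\{|\arg z|<\pi\gamma/2\}$, a sector in the Riemann surface of the logarithm. For $a\in\mathbb C^{\mathbb N}$ and $f$ holomorphic on $S_\gamma$, put
$$\|a\|_w=\sup_p\frac{|a_p|}{M_p(w)},\qquad \|f\|_w=\sup_{n\in\mathbb N,\ z\in S_\gamma}\frac{|f^{(n)}(z)|}{M_n(w)}.$$
The Beurling spaces $\Lambda_{(w)}$ and $\mathcal A_{(w)}(S_\gamma)$ are the Fréchet spaces of sequences and functions for which all the norms $\|\cdot\|_{kw}$, $k>0$, are finite. The Roumieu space $\Lambda_{\{w\}}$ is the inductive limit of the Banach spaces $\{a:\|a\|_{kw}<\infty\}$, $k>0$.

The Borel map is $\mathcal Bf=(\lim_{z\to0}f^{(n)}(z))_{n\in\mathbb N}$. An *extension operator* is a continuous linear map $E$ with $\mathcal BEa=a$.

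The *mixed growth index* $\gamma(\sigma,\omega)$ is the supremum of the $r>0$ for which there is a constant $C$ with
$$\int_1^\infty\frac{\omega(tv)}{v^{1+1/r}}\,dv\le C(\sigma(t)+1)\qquad(t\ge0). \tag{2}$$
It is $0$ if there is no such $r$. Condition (2) persists when $r$ decreases.

**Theorem 1** (Nenning–Rainer–Schindl [NRS, Theorem 4.1]). *Let $\omega,\sigma\in\mathcal W$ and $0<\gamma<\gamma(\sigma,\omega)$.*

*(i) $\mathcal B(\mathcal A_{(\widehat\omega)}(S_\gamma))\supseteq\Lambda_{(\widehat\sigma)}$.*

*(ii) If $\tau\in\mathcal W$ and $\sigma(t)=o(\tau(t))$ as $t\to\infty$, there is an extension operator $\Lambda_{\{\widehat\tau\}}\to\mathcal A_{(\widehat\omega)}(S_\gamma)$.*

In the notation of [NRS], $M_p(w/l)=\exp(\frac1l\varphi_w^*(lp))$. Hence our spaces are theirs, and $\widehat\sigma,\widehat\omega,\widehat\tau$ are exactly their $\tau_1,\tau_2,\tau_3$.

## 2. Previous work and what is new

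The Gevrey case is due to Malgrange and Ramis; see [Ram, Ba]. Schmets and Valdivia [SV] and Thilliez [T] treated weight sequences. Lastra, Malek and Sanz [LMS] reproved Thilliez's Roumieu theorem by a truncated Laplace transform, whose kernel is built from an "optimal flat function" adapted to the weight. Jiménez-Garrido, Sanz and Schindl treated a single weight function in [JSS1, JSS2], and the mixed Roumieu case in [JSS3].

The only earlier proof of Theorem 1 that I know is the one in [NRS]. It combines four ingredients:

1. the mixed Roumieu theorem of [JSS3], which needs optimal flat functions and estimates for the associated kernels and moments;
2. a reduction lemma, adapted from Rainer [Rai], which constructs a new pair of weights;
3. a lemma from [BBMT] on convex majorants;
4. results identifying classes defined by weight functions with classes defined by weight matrices.

For a single weight sequence in the Roumieu case, [JMSS] later gave a more general construction of optimal flat functions, by harmonic extension. For a single strongly regular sequence in the Beurling case, Debrouwere [D] obtained extension operators on the whole sequence space from Thilliez's theorem and a splitting theorem for Fréchet spaces.

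**What is new** is a self-contained proof of Theorem 1. Fix $r$ with $\gamma<r<\gamma(\sigma,\omega)$. We show that both parts are solved, for suitable numbers $R_p>0$, by the series
$$Ea(z)=\sum_{p=0}^\infty\frac{a_p}{p!}\,z^p\chi_p(R_pz),\qquad \chi_p(z)=\frac1{\Gamma(1+rp)}\int_0^{z^{-1/r}}u^{rp}e^{-u}\,du . \tag{3}$$
Ingredients 1–3 disappear, and what is needed of 4 is proved in a few lines. No flat function adapted to $\omega$ is constructed, and no result from the papers above is used.

The observation behind the proof is that (2) bounds $\omega$ by a whole family of Gevrey weights, namely $s\mapsto K(\sigma(t)+1)(1+(s/t)^{1/r})$ for $t>0$. Each Taylor coefficient may use its own value of $t$, so the classical Gevrey kernel suffices for all weights.

As a by-product, Proposition 6 gives an explicit extension operator on all of $\Lambda_{(\widehat\sigma)}$ when $\sigma$ satisfies the usual moderate growth condition.

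Several of the ideas are classical. Cutting off a Taylor series term by term goes back to Borel and Ritt [Ri], and was used for ultradifferentiable classes by Petzsche [P]. The functions $z^p\chi_p(z)$ are the truncated Laplace transforms of monomials that occur in the Gevrey theorem [Ba]. A pointwise form of the index condition, similar to (5) below, appears in [Rai]. Lemma 2 is a quantitative form of known facts; see [RS, Lemma 5.9] and [JSS1, Theorem 5.3].

## 3. Proof of Theorem 1

Fix $\gamma<r<\gamma(\sigma,\omega)$, so that (2) holds, and write
$$G_p=\Gamma(1+rp)=\int_0^\infty u^{rp}e^{-u}\,du .$$

### 3.1. Geometric factors and factorials

**Lemma 2.** *Let $w\in\mathcal W$.*

*(a) For each $h>0$ there is $L\ge1$ such that $h^pM_p(Lkw)\le e^{Lk}M_p(kw)$ for all $k>0$ and $p\in\mathbb N$.*

*(b) For each $k>0$ there is $C_k$ such that, for all $p\in\mathbb N$,*
$$(ek)^{-p}\,p!\,M_p(kw)\le M_p(k\widehat w)\le C_k\,(e^2/k)^p\,p!\,M_p(kw/2).$$

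*Proof.* (a) Choose $L$ with $w(ht)\le Lw(t)+L$ for all $t$. Then $(ht)^pe^{-Lkw(t)}\le e^{Lk}(ht)^pe^{-kw(ht)}$. Take the supremum over $t>0$.

(b) We may assume $p\ge1$. Since $M_q(w)\ge s^qe^{-w(s)}$ and $x^q/q!\le e^x$, we have $\widehat w(t)\le w(s)+t/s$ for all $s,t>0$. Taking $t=ps/k$ gives
$$M_p(k\widehat w)\ge (ek)^{-p}p^p\,s^pe^{-kw(s)}.$$
The first inequality follows on taking the supremum over $s$.

For the second, let $q=\lceil p/k\rceil$, so that $p\le kq\le p+k$. For $t\ge1$,
$$t^pe^{-k\widehat w(t)}\le\bigl(t^qe^{-\widehat w(t)}\bigr)^k\le q!^k\,M_q(w)^k .$$
The two factors on the right satisfy
$$M_q(w)^k\le\sup_{s\ge1}s^{p+k}e^{-kw(s)}\le M_1(w/2)^k\,M_p(kw/2)$$
and
$$q!^k\le(1+p/k)^{k+p}\le e^pk^{-p}(p+k)^p\le e^k(e^2/k)^p\,p!.\qquad\blacksquare$$

### 3.2. The cut-off functions

Put $\zeta=z^{-1/r}$ and $\phi_p(z)=z^p\chi_p(z)$, the integral in (3) being taken along the ray. Thus
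$$\phi_p(z)=\frac{\zeta}{G_p}\int_0^1u^{rp}e^{-u\zeta}\,du ,$$
which is holomorphic on the Riemann surface of the logarithm.

**Lemma 3.** *There is $A=A(\gamma,r)$ such that, for all $n,p\in\mathbb N$,*
$$\sup_{S_\gamma}|\phi_p^{(n)}|\le A^{n+1}n!\,\frac{G_n}{G_p},\qquad \lim_{S_\gamma\ni z\to0}\phi_p^{(n)}(z)=p!\,\delta_{np}.$$

*Proof.* Fix $\gamma<\beta<r$. On $S_\beta$ we have $\operatorname{Re}\zeta\ge c|\zeta|$, where $c=\cos\frac{\pi\beta}{2r}>0$. There Euler's integral gives
$$z^p-\phi_p(z)=\frac{\zeta}{G_p}\int_1^\infty u^{rp}e^{-u\zeta}\,du .$$
Fix $p$. Let $\psi_n=\phi_p$ if $n\le p$, and $\psi_n=\phi_p-z^p$ if $n>p$. In either case $u^{rp}\le u^{rn}$ on the interval of integration. Hence, on $S_\beta$,
$$|\psi_n(z)|\le\frac{|\zeta|}{G_p}\int_0^\infty u^{rn}e^{-cu|\zeta|}\,du=c^{-rn-1}\frac{G_n}{G_p}\,|z|^n. \tag{4}$$

Choose $\varepsilon\in(0,1)$ so that, for every $z\in S_\gamma$, the closed disc with centre $z$ and radius $\varepsilon|z|$ lies in $S_\beta$. We have $\psi_n^{(n)}=\phi_p^{(n)}$. So (4) and Cauchy's inequality on this disc give the first assertion, with $A=2\varepsilon^{-1}c^{-r-1}$. In the same way,
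$$\phi_p^{(n)}(z)-p!\,\delta_{np}=\psi_{n+1}^{(n)}(z)=O(|z|)\qquad\text{on }S_\gamma .\qquad\blacksquare$$

For $k,R>0$ and $p\in\mathbb N$, define
$$Q_k(p,R)=\frac1{R^pG_p}\,\sup_{n\in\mathbb N}\frac{R^nG_n}{M_n(k\omega)} .$$
By Lemma 3, this quantity controls all derivatives of $z^p\chi_p(Rz)=R^{-p}\phi_p(Rz)$. It is nondecreasing in $k$.

### 3.3. Choosing a dilation

This is the only step that uses (2).

**Lemma 4.** *$Q_k(p,R)$ is always finite. Moreover, there is $K>0$ such that for every $k>0$ and $p\in\mathbb N$ some $R>0$ satisfies*
$$Q_k(p,R)\le\frac{2e^{3Kk}}{M_p(3Kk\sigma)} .$$

*Proof.* Since $\omega$ is nondecreasing, for $y\ge1$ we have
$$\frac{r\,\omega(ty^r)}{y}\le\int_{y^r}^\infty\frac{\omega(tv)}{v^{1+1/r}}\,dv .$$
By (2), it follows that $\omega(ty^r)=o(y)$ as $y\to\infty$ for each fixed $t$. It also follows, with $K=C/r$ and using monotonicity for $y<1$, that
$$\omega(ty^r)\le K(\sigma(t)+1)(1+y)\qquad(t,y>0). \tag{5}$$

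Next, $(Ru^r)^n\le M_n(k\omega)e^{k\omega(Ru^r)}$ by the definition of $M_n$. Integrating against $e^{-u}\,du$ gives the implication
$$k\omega(Ru^r)\le B+\frac u2\ \text{ for all }u>0\quad\Longrightarrow\quad R^nG_n\le2e^BM_n(k\omega)\ \text{ for all }n. \tag{6}$$
For any $k$ and $R$, the hypothesis of (6) holds with some $B$, because $\omega(Ru^r)=o(u)$. So $Q_k(p,R)<\infty$.

Now choose $t\ge1$ with $M_p(3Kk\sigma)=t^pe^{-3Kk\sigma(t)}$, and put
$$B=Kk(\sigma(t)+1),\qquad R=\frac t{(2B)^r}.$$
Inequality (5) with $y=u/(2B)$ is exactly the hypothesis of (6). Also
$$R^pG_p\ge\int_{2B}^\infty(Ru^r)^pe^{-u}\,du\ge t^pe^{-2B}.$$
Therefore $Q_k(p,R)\le2e^{3B}t^{-p}=2e^{3Kk}/M_p(3Kk\sigma)$. $\blacksquare$

### 3.4. Summing the series

Given any numbers $R_p>0$, put
$$N_k(a)=\sum_{p=0}^\infty\frac{|a_p|}{p!}\,Q_k(p,R_p).$$
The $p$-th term $f_p$ of (3) satisfies $f_p^{(n)}(z)=\frac{a_p}{p!}R_p^{n-p}\phi_p^{(n)}(R_pz)$. By Lemma 3,
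$$\sum_p\sup_{S_\gamma}|f_p^{(n)}|\le N_k(a)\,A^{n+1}n!\,M_n(k\omega),\qquad\lim_{z\to0}f_p^{(n)}(z)=a_p\delta_{np}. \tag{7}$$
If $N_k(a)<\infty$, the series (3) and all its derived series thus converge uniformly on $S_\gamma$. Hence $Ea$ is holomorphic and $\mathcal BEa=a$.

Given $k$, take $L$ from Lemma 2(a) with $w=\omega$ and $h=ekA$. By both parts of that lemma,
$$A^nn!\,M_n(Lk\omega)\le e^{Lk}(ek)^{-n}n!\,M_n(k\omega)\le e^{Lk}M_n(k\widehat\omega).$$
So (7), with $Lk$ in place of $k$, gives
$$\|Ea\|_{k\widehat\omega}\le Ae^{Lk}N_{Lk}(a). \tag{8}$$

**Proposition 5.** *Let $b_p>0$ satisfy $b_p=O(M_p(k\sigma))$ for every $k>0$. Let $X_b$ be the Banach space of sequences with finite norm $|a|_b=\sup_p|a_p|/(p!\,b_p)$. Then the $R_p$ can be chosen so that (3) is an extension operator $X_b\to\mathcal A_{(\widehat\omega)}(S_\gamma)$.*

*Proof.* By Lemma 2(a), $3^pb_p=O(M_p(k\sigma))$ for every $k>0$. By Lemma 4, there are therefore integers $P_1<P_2<\cdots$ such that, for each $k=1,2,\dots$ and each $p\ge P_k$, some $R$ satisfies
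$$b_pQ_k(p,R)\le2^{-p}.$$
For $P_k\le p<P_{k+1}$, let $R_p$ be such an $R$. For $p<P_1$, put $R_p=1$.

Since $Q_k$ is nondecreasing in $k$, we get $b_pQ_k(p,R_p)\le2^{-p}$ for all $p\ge P_k$. The finitely many earlier terms are finite by Lemma 4. So $\sum_pb_pQ_k(p,R_p)<\infty$ for every integer $k\ge1$, and hence for every $k>0$. Each $N_k(a)$ is thus at most a constant times $|a|_b$, and (7) and (8) finish the proof. $\blacksquare$

**Proof of Theorem 1(i).** Let $a\in\Lambda_{(\widehat\sigma)}$ and put $b_p=1+|a_p|/p!$. By Lemma 2(b), $b_p=O(M_p(k\sigma/2))$ for all $k\ge e^2$, and hence for all $k>0$. Since $a\in X_b$, Proposition 5 gives the required function. $\blacksquare$

**Proof of Theorem 1(ii).** Put $\rho=\sqrt{\sigma\tau}$ and $b_p=M_p(\rho)$. We have $\sigma=o(\rho)$ and $\rho=o(\tau)$, so (1) gives
$$b_p=O(M_p(k\sigma))\quad\text{and}\quad M_p(k\tau)=O(b_p)\qquad\text{for every }k>0.$$
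By the first relation, Proposition 5 gives an extension operator on $X_b$. By Lemma 2, for each $k>0$ there is $k'>0$ with
$$M_p(k\widehat\tau)=O\bigl(p!\,M_p(k'\tau)\bigr)=O(p!\,b_p).$$
So every step of the inductive limit $\Lambda_{\{\widehat\tau\}}$ is continuously included in $X_b$, and hence so is $\Lambda_{\{\widehat\tau\}}$. The restriction of $E$ is the required operator. $\blacksquare$

This completes the proof of Theorem 1. The convexity condition in the definition of $\mathcal W$ was not used.

## 4. Complements

### 4.1. Sectors up to the order of quasianalyticity

The other weight function result of [NRS], their Theorem 4.6, is a corollary of Theorem 1. We recall their deduction for completeness.

Let $\omega\in\mathcal W$, and let $\mu(\omega)$ be the supremum of the $r$ with $\int_1^\infty\omega(v)v^{-1-1/r}\,dv<\infty$. Fix $0<r<\mu(\omega)$, and let $\kappa(t)$ be the left side of (2). The function $\kappa$ inherits continuity, monotonicity, convexity in $\log t$ and the doubling condition from $\omega$, and $\kappa\ge r\omega$. Hence
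$$\sigma=\max\{0,\kappa-\kappa(1)\}$$
belongs to $\mathcal W$ and satisfies (2). Both parts of Theorem 1 therefore hold for this $\sigma$ and all $\gamma<r$. Any other weight $\sigma'$ satisfying (2) has $\sigma\le\kappa=O(\sigma')$, which is the minimality asserted in [NRS].

### 4.2. An operator on the whole Beurling space

In Proposition 5 the dilations depend on $b$. Under the condition called $(\omega_6)$ in [NRS], one choice works for all data.

**Proposition 6.** *Let $\omega,\sigma,\gamma$ be as in Theorem 1, and let $\gamma<r<\gamma(\sigma,\omega)$. Suppose that, for some $H>1$,*
$$2\sigma(t)\le\sigma(Ht)+H\qquad(t\ge0).$$
*Choose $t_p\ge1$ with $\sigma(t_p)=p$, and put $R_p=t_p/(p+1)^r$. Then (3) is an extension operator $\Lambda_{(\widehat\sigma)}\to\mathcal A_{(\widehat\omega)}(S_\gamma)$.*

*Proof.* Fix $k>0$ and $r<r'<\gamma(\sigma,\omega)$. Inequality (5) for $r'$ gives $\omega(ty^r)\le K'(\sigma(t)+1)(1+y^{r/r'})$. As $r/r'<1$, there is $D=D(k)$ with
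$$k\omega(ty^r)\le(\sigma(t)+1)(D+y/2)\qquad(t,y>0).$$
Taking $t=t_p$ and $y=u/(p+1)$ shows that (6) applies to $R_p$ with $B=D(p+1)$. Integrating over $u\ge p+1$ gives $R_p^pG_p\ge t_p^pe^{-p-1}$. Hence
$$Q_k(p,R_p)\le2e^{(D+1)(p+1)}\,t_p^{-p}. \tag{9}$$

Put $k_0=2\log H$. For $p\ge2H$ we have $\sigma(Ht_p)-\sigma(t_p)\ge p-H\ge p/2$. So the concave function $x\mapsto px-k_0\sigma(e^x)$ is no larger at $\log(Ht_p)$ than at $\log t_p$. It is therefore nonincreasing beyond $\log(Ht_p)$, which gives $M_p(k_0\sigma)\le(Ht_p)^p$.

By Lemma 2(b), for each $j\ge2k_0$ there is then $C_j'$ with
$$\frac{|a_p|}{p!}\le C_j'\,\|a\|_{j\widehat\sigma}\,(e^2H/j)^p\,t_p^p\qquad(p\in\mathbb N).$$
If also $j>e^{D+3}H$, this and (9) give $N_k(a)\le C\|a\|_{j\widehat\sigma}$, with $C$ independent of $a$. Since $k$ was arbitrary, (7) and (8) finish the proof. $\blacksquare$

This is an explicit two-weight counterpart of [D, Corollary 1.3], which gives an extension operator for a single strongly regular sequence $M$ when $\gamma<\gamma(M)$.

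## References

[Ba] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.

[BBMT] J. Bonet, R. W. Braun, R. Meise, B. A. Taylor, Whitney's extension theorem for nonquasianalytic classes of ultradifferentiable functions, *Studia Math.* 99 (1991).

[D] A. Debrouwere, The Borel–Ritt problem in Beurling ultraholomorphic classes, arXiv:2006.16175.

[JMSS] J. Jiménez-Garrido, I. Miguel-Cantero, J. Sanz, G. Schindl, Optimal flat functions in Carleman–Roumieu ultraholomorphic classes in sectors, *Results Math.* 78 (2023), 98; arXiv:2205.07605.

[JSS1] J. Jiménez-Garrido, J. Sanz, G. Schindl, Sectorial extensions, via Laplace transforms, in ultraholomorphic classes defined by weight functions, *Results Math.* 74 (2019); arXiv:1710.10081.

[JSS2] J. Jiménez-Garrido, J. Sanz, G. Schindl, Sectorial extensions for ultraholomorphic classes defined by weight functions, *Math. Nachr.* 293 (2020); arXiv:1805.09685.

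[JSS3] J. Jiménez-Garrido, J. Sanz, G. Schindl, Ultraholomorphic extension theorems in the mixed setting, *Banach J. Math. Anal.* 14 (2020); arXiv:1908.06184.

[LMS] A. Lastra, S. Malek, J. Sanz, Continuous right inverses for the asymptotic Borel map in ultraholomorphic classes via a Laplace-type transform, *J. Math. Anal. Appl.* 396 (2012); arXiv:1205.3971.

[NRS] D. N. Nenning, A. Rainer, G. Schindl, Ultraholomorphic sectorial extensions of Beurling type, arXiv:2012.12332.

[P] H.-J. Petzsche, On E. Borel's theorem, *Math. Ann.* 282 (1988).

[Rai] A. Rainer, On the extension of Whitney ultrajets of Beurling type, *Results Math.* 76 (2021).

[Ram] J.-P. Ramis, Dévissage Gevrey, *Astérisque* 59–60 (1978).

[Ri] J. F. Ritt, On the derivatives of a function at a point, *Ann. of Math.* 18 (1916).

[RS] A. Rainer, G. Schindl, Composition in ultradifferentiable classes, *Studia Math.* 224 (2014).

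[SV] J. Schmets, M. Valdivia, Extension maps in ultradifferentiable and ultraholomorphic function spaces, *Studia Math.* 143 (2000).

[T] V. Thilliez, Division by flat ultradifferentiable functions and sectorial extensions, *Results Math.* 44 (2003); arXiv:math/0602366.
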